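\documentclass[11pt]{report}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\der}{\mathrm{der}}

\title{Almost no semisimple group has the mixed Tate property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how often the classifying space $BG$ of a reductive group is mixed Tate, or has the Chow K\"unneth property, in characteristic $0$. Sella suggested that every split reductive group might have the latter property. We show that almost no split semisimple group does.

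In Chapter 2, we show that the weak Chow K\"unneth property at a prime $p$ passes from a group to the centralizers of its split tori and diagonalizable $p$-subgroups.

In Chapter 3, we deduce a necessary condition on a binary code attached to a semisimple group, and we count the codes that satisfy it. Among the split semisimple groups of rank $r$, the proportion with even the weak Chow K\"unneth property decays exponentially in $r^2$. This holds over the complex numbers as well.

In Chapter 4, we assume that the base field has no primitive $p$th root of unity, and we classify the connected reductive groups, split or not, whose classifying space is mixed Tate at $p$. Over $\Q$ this covers every odd prime.
\end{abstract}

\chapter{Introduction}

This paper asks which reductive groups have a classifying space with the Chow K\"unneth property.

Throughout, $k$ is a field of characteristic $0$. For an affine algebraic group $G$ over $k$, Totaro \cite{burtchow} defined $CH^iBG$ to be $CH^i((V-S)/G)$, where $V$ is a representation on which $G$ acts freely outside a closed subset $S$ of codimension greater than $i$. One says that $BG$ has the \emph{Chow K\"unneth property} if
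\[
CH_*(BG)\otimes CH_*(Y)\to CH_*(BG\times_k Y)
\]
is bijective for every separated scheme $Y$ of finite type. This holds whenever the motive $M^c(BG)$ is mixed Tate. In turn it implies the \emph{weak Chow K\"unneth property}: the map $CH^*BG\to CH^*BG_F$ is onto for every field $F$ containing $k$. If these maps are onto modulo a prime $p$, we say that the weak property holds \emph{at $p$}.

Totaro \cite{burt} showed that many finite groups are mixed Tate, and that the weak property fails for the groups with nonzero unramified Brauer group found by Saltman \cite{saltman} and Bogomolov \cite{bog}. Sella \cite{sella} took up connected groups. He proved the mixed Tate property for $GL(n)$, $SL(n)$, $Sp(2n)$, and the split forms of $SO(n)$ and $G_2$. He also found that the weak property fails for $SO(q)$ when $q$ has even dimension and nontrivial discriminant. This led him to the conjecture that $BG$ has the Chow K\"unneth property for every split reductive group $G$.

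Our main result is that this conjecture fails for almost every group.

\medskip
\noindent\textbf{Theorem \ref{density}}: Let $\varepsilon=10^{-8}$. For all large $r$, among the isomorphism classes of split semisimple groups $G$ of rank $r$ over $k$, the proportion for which $BG$ has the weak Chow K\"unneth property at $2$ is at most $2^{-\varepsilon r^2}$.
\medskip

The field may be $\mathbb{C}$. It follows that for almost every $G$ there is a field $F$ such that the ring $CH^*(BG_F)/2$ is not noetherian [Corollary \ref{noeth}]. The proof rests on a necessary condition that involves only linear algebra over $\F_2$ [Proposition \ref{criterion}]. It can be checked by hand for particular groups, and we do so for a group of rank $21$ [Example \ref{rank21}].

At a prime whose roots of unity are missing from $k$, we can give a complete answer, for all forms and all isogeny types.

\medskip
\noindent\textbf{Theorem \ref{odd}}: Suppose that $k$ has no primitive $p$th root of unity, and let $G$ be a connected reductive group over $k$. With $\Z_{(p)}$ coefficients, the mixed Tate, Chow K\"unneth and weak Chow K\"unneth properties of $BG$ are equivalent. They hold exactly when $G$ is of inner type, $p$ is not a torsion prime of $G$, and $G$ splits over a finite extension of degree prime to $p$.
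\medskip

For instance, the conjecture fails over $\Q$ for $PGL(3)$ and for the split groups of types $F_4$, $E_6$, $E_7$ and $E_8$.

Totaro's argument cannot simply be repeated for connected groups. Over an algebraically closed field their unramified Brauer group is zero \cite{bog}, and there are similar vanishing theorems in degree $3$ \cite{merk,baek}. We look instead at centralizers in $G$, which may be disconnected or even finite. The passage to centralizers is the fixed point method of Quillen \cite{quillen}. The closest result for Chow rings is Hemminger's computation of Lannes's $T$-functor \cite{hemminger}; we prove directly the version that we need. The finite centralizers that arise are central extensions of the kind used by Saltman and Bogomolov. The description of central quotients by codes follows Cernele and Reichstein \cite{codes}.

We do not obtain a classification at the prime $2$, or over $\mathbb{C}$. Since our obstruction lives on a centralizer, it also does not decide whether $BG$ itself is stably rational.

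\chapter{Passing to centralizers}

\section{Background}

Fix a prime $p$ and write $\Ch^*=CH^*/p$. Schemes are separated and of finite type over $k$. Equivariant Chow rings are those of Edidin and Graham \cite{edidingraham}. A diagonalizable group always means a split one, that is, a product of groups $G_m$ and $\mu_n$.

\begin{definition}
Let $X$ be a smooth scheme or a classifying space. We say that $X$ satisfies $W_p$ if $\Ch^*X\to\Ch^*X_F$ is surjective for every field $F\supset k$.
\end{definition}

Thus $W_p$ is the weak Chow K\"unneth property at $p$. It is preserved by extending the base field, and it passes to open subschemes. If $E\to X$ is the $G_m$-torsor of a line bundle $\mathcal{L}$, then
\begin{equation}\label{gm}
CH^*E=CH^*X/(c_1\mathcal{L}).
\end{equation}
So $W_p$ also passes from $X$ to any torsor over $X$ under a split torus.

We use the following known results.

\begin{proposition}[Totaro \cite{burt}]\label{totaro}
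Fix a coefficient ring $R$.

a) If $BG$ is mixed Tate, then it has the Chow K\"unneth property, and hence the weak Chow K\"unneth property.

b) If $E\to X$ is a principal $GL(n)$-bundle of quotient stacks, then $E$ is mixed Tate if and only if $X$ is.

c) A smooth proper scheme with the weak Chow K\"unneth property is mixed Tate.
\end{proposition}

\begin{proposition}[Bogomolov, Totaro]\label{bogomolov}
Let $k$ be algebraically closed and let $H$ be a finite group. Suppose that some element of order $p$ in $H^2(H,k^\times)$ restricts to zero on every abelian subgroup of $H$. Then $BH$ does not satisfy $W_p$.
\end{proposition}

Indeed, such an element is an unramified Brauer class of order $p$ by \cite[Theorem 3.1]{bog}, and \cite[Corollary 3.1]{burt} applies, as explained after its statement there.

\section{Techniques}

\begin{lemma}\label{equivariant}
Let a split torus $T$ act on a smooth scheme $X$ satisfying $W_p$. For every subgroup $M\subset T$ and every field $F\supset k$, the map $\Ch^*_MX\to\Ch^*_MX_F$ is surjective.
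\end{lemma}

\begin{proof}
By \eqref{gm}, the ring $\Ch^*X_F$ is the quotient of $\Ch^*_TX_F$ by the first Chern classes of the characters of $T$. These classes are defined over $k$, so the case $M=T$ follows by induction on the degree. In general $T/M$ is a split torus, so $\Ch^*_MX_F$ is a quotient of $\Ch^*_TX_F$, again by \eqref{gm}.
\end{proof}

\begin{lemma}\label{fixed}
In the setting of Lemma \ref{equivariant}, let $M\subset T$ be a subtorus or a finite subgroup of $p$-power order. Then the fixed scheme $X^M$, which is smooth, satisfies $W_p$.
\end{lemma}

\begin{proof}
First let $M=\mu_p$, and let $i\colon Y=X^M\to X$ be the inclusion. Since $M$ acts trivially on $Y$, we have $\Ch^*_MY_F=\Ch^*(Y_F)[\xi]$, where $\xi$ is the first Chern class of the standard character.

On each component of $Y_F$, the normal bundle is a sum of eigenbundles with nonzero weights. Its equivariant top Chern class $e$ is therefore a nonzero constant times a power of $\xi$, plus an element of the nilpotent ideal $\Ch^{>0}(Y_F)[\xi]$. So $e$ becomes a unit when $\xi$ is inverted. As $i^*i_*$ is multiplication by $e$, the map
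\[
i^*\colon \Ch^*_M(X_F)[\xi^{-1}]\to\Ch^*(Y_F)[\xi,\xi^{-1}]
\]
is surjective. By Lemma \ref{equivariant}, every class on the left is defined over $k$. Hence $\Ch^*(Y)[\xi,\xi^{-1}]\to\Ch^*(Y_F)[\xi,\xi^{-1}]$ is surjective. Taking the coefficient of $\xi^0$ shows that $Y$ satisfies $W_p$.

If $M\neq 1$ is finite of $p$-power order, choose $\mu_p\subset M$. The split torus $T/\mu_p$ acts on $X^{\mu_p}$, and $X^M=(X^{\mu_p})^{M/\mu_p}$, so we conclude by induction on the order. If $M$ is a torus, the union of the subgroups $M[p^j]$ is dense in $M$. Since $X$ is noetherian, $X^M=X^{M[p^j]}$ for large $j$.
\end{proof}

\begin{lemma}\label{homogeneous}
Let $G$ be a closed subgroup of a product $L$ of general linear groups. Then $BG$ satisfies $W_p$ if and only if $L/G$ does.
\end{lemma}

\begin{proof}
The variety $L$ is open in a representation of $G$. So $\Ch^*BG_F\to\Ch^*(L/G)_F$ is surjective for every $F$, which gives one direction.

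For the other, let $T\subset L$ be the diagonal torus. Then $\Ch^*_T(L/G)=\Ch^*_G(T\backslash L)$, and $T\backslash L$ is an affine bundle over a product of varieties of complete flags. By the projective bundle formula, $\Ch^*_T(L/G)_F$ is a nonzero free module over $\Ch^*BG_F$, on a basis that is defined over $k$ and independent of $F$. The claim now follows from Lemma \ref{equivariant}.
\end{proof}

\begin{proposition}\label{centralizers}
Suppose that $BG$ satisfies $W_p$. Then so does $BH$ in each of the following cases.

a) $H$ is the centralizer of a subgroup $M\subset G$ that is a split torus or a finite diagonalizable $p$-group.

b) $H$ is a normal subgroup of $G$ and $G/H$ is a split torus.
\end{proposition}

\begin{proof}
a) Embed $G$ in $GL(N)$ so that $M$ lies in the diagonal torus, and put $X=GL(N)/G$. By Lemmas \ref{homogeneous} and \ref{fixed}, $X^M$ satisfies $W_p$.

The centralizer $L$ of $M$ in $GL(N)$ is a product of general linear groups. It acts on $X^M$, and the orbit of the base point is $L/H$. The tangent space of $X^M$ at that point is
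\[
(\mathfrak{gl}_N/\mathfrak{g})^M=\mathfrak{gl}_N^M/\mathfrak{g}^M,
\]
which is the tangent space of the orbit. So $L/H$ is open in $X^M$ and satisfies $W_p$. Apply Lemma \ref{homogeneous} again.

b) The map $BH\to BG$ is a torsor under $G/H$.
\end{proof}

\chapter{Semisimple groups of large rank}

\section{Quotients of $SL(2)^n$}

In this section $k$ is algebraically closed. A \emph{code} is a linear subspace of $\F_2^S$ for a finite set $S$, and its elements are \emph{words}. The \emph{support} of a word is the set of its nonzero coordinates, and its \emph{weight} is the size of the support. We write $xy$ for the coordinatewise product. For a code $C\subset\F_2^n$ and $S\subset\{1,\dots,n\}$, let $C_S\subset\F_2^S$ consist of the words of $C$ supported in $S$.

Any semisimple group can be written as
\[
G=(SL(2)^n\times G')/\Pi,
\]
where $G'$ is simply connected with no factor $SL(2)$, and $\Pi$ is central. We identify the center $\mu_2^n$ of $SL(2)^n$ with $\F_2^n$, and call $C=\Pi\cap\mu_2^n$ the \emph{code of $G$}.

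\begin{definition}
Let $D\subset\F_2^S$ be a code. Since $xx=x$, there is a linear map
\[
m_D\colon\textstyle\bigwedge^2D\to\F_2^S/D,\qquad x\wedge y\mapsto xy.
\]
An element of $\bigwedge^2D$ is \emph{short} if it has the form $x\wedge y+z\wedge w$. We say that $D$ \emph{has short relations} if $\ker m_D$ is spanned by the short elements that it contains. A code $C$ is \emph{admissible} if $C_S$ has short relations whenever $S$ is the support of a nonzero word of $C$.
\end{definition}

\begin{proposition}\label{criterion}
Let $G$ be a semisimple group. If $BG$ satisfies $W_2$, then the code of $G$ is admissible.
\end{proposition}

\begin{proof}
Let $S$ be the support of a nonzero word of the code $C$, and put $D=C_S$. The roots of the factors $SL(2)$ indexed by $S$ are the roots of a Levi subgroup of $G$. This subgroup is the centralizer of a torus, and its derived group is $G_D=SL(2)^S/D$. By both parts of Proposition \ref{centralizers}, $BG_D$ satisfies $W_2$.

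Let $I,J\in SL(2)$ be the usual generators of the quaternion group $Q_8$. Put $g=(I,\dots,I)$ and $h=(J,\dots,J)$ in $SL(2)^S$. Then
\[
g^2=h^2=[g,h]=(-1,\dots,-1),
\]
and this element lies in $D$ by the choice of $S$. So $g$ and $h$ generate a subgroup $\mu_2^2$ of $G_D$. Let $H$ be its centralizer. By Proposition \ref{centralizers}, $BH$ satisfies $W_2$.

We compute $H$. An element $a\in SL(2)^S$ maps into $H$ exactly when $[a,g]$ and $[a,h]$ lie in $D$. In that case each $a_i$ commutes with $I$ and $J$ up to sign. After multiplication by an element of $Q_8$ it commutes with both, and so is $\pm1$. Thus $a_i=\pm I^{x_i}J^{x'_i}$ for some $x,x'\in\F_2^S$, and then $[a,h]=x$ and $[a,g]=x'$. It follows that $H$ is a central extension
\[
0\to\F_2^S/D\to H\to V\to0,\qquad V=D\oplus D.
\]
Its commutator map is $\gamma=m_D\circ\pi$, where $\pi$ is the surjection
\[
\textstyle\bigwedge^2V\to\bigwedge^2D,\qquad (x,x')\wedge(y,y')\mapsto x\wedge y'+x'\wedge y.
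\]

Suppose that $D$ does not have short relations. Choose a homomorphism $b\colon\bigwedge^2D\to\{\pm1\}$ that is trivial on the short elements of $\ker m_D$ but not on all of $\ker m_D$. For a finite abelian group $A$, taking commutators identifies $H^2(A,k^\times)$ with $\Hom(\bigwedge^2A,k^\times)$. So $b\circ\pi$ is a class in $H^2(V,k^\times)$. Let $\beta\in H^2(H,k^\times)$ be its inflation.

By the inflation--restriction sequence, the kernel of inflation consists of the classes $\chi\circ\gamma$, for characters $\chi$ of $\F_2^S/D$. These are trivial on $\ker\gamma=\pi^{-1}(\ker m_D)$, whereas $b\circ\pi$ is not. Hence $\beta$ has order $2$.

If $u,v\in V$ are the images of commuting elements of $H$, then $\pi(u\wedge v)$ is a short element of $\ker m_D$, so $b$ is trivial on it. Therefore $\beta$ vanishes on every abelian subgroup of $H$. This contradicts Proposition \ref{bogomolov}.
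\end{proof}

\begin{example}\label{rank21}
Let $S\subset\F_2^6$ consist of the following $21$ points: the origin, the basis vectors $e_i$, the twelve sums $e_i+e_j$ with $i<j$ and $(i,j)\neq(1,2),(3,4),(5,6)$, and the two points
\[
e_1+e_2+e_3+e_4,\qquad e_1+e_2+e_5+e_6.
\]
Let $D\subset\F_2^S$ be the code of affine functions, with basis $1,x_1,\dots,x_6$. Evaluating at the points in the order listed, we see that the only nonzero function of degree at most $2$ on $\F_2^6$ that vanishes on $S$ is $x_1x_2+x_3x_4+x_5x_6$. So $\ker m_D$ is spanned by $1\wedge D$ and
\[
\omega=x_1\wedge x_2+x_3\wedge x_4+x_5\wedge x_6.
\]
The image of $\omega$ in $\bigwedge^2(D/\langle1\rangle)$ has rank $6$, so every short element of $\ker m_D$ lies in $1\wedge D$. Since the word $1$ has support $S$, the code $D$ is not admissible. Thus $W_2$ fails for $SL(2)^{21}/D$.
\end{example}

\section{Counting codes}

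The number of $m$-dimensional subspaces of $\F_q^n$ lies between $q^{m(n-m)}$ and $4q^{m(n-m)}$. In particular there are $2^{n^2/4+O(n)}$ codes in $\F_2^n$. The goal of this section is the following estimate.

\begin{proposition}\label{count}
Let $\delta=10^{-6}$. The number of admissible codes in $\F_2^n$ is at most $2^{(1/4-\delta)n^2+O(n)}$.
\end{proposition}

The point is that $\ker m_D$ is large for dimension reasons, while a short relation takes few bits to describe and constrains every coordinate of $D$.

\begin{lemma}\label{shortcount}
Let $s,d,t$ be positive integers with $d\geq5t$ and $\binom{d-5t}{2}>s$. The number of $d$-dimensional codes in $\F_2^s$ with short relations is at most
\[
4\cdot2^{d(s-d)+5td}\,(3/4)^{ts}.
\]
\end{lemma}

\begin{proof}
Let $D$ be such a code. We choose short elements
\[
\omega_j=x_j\wedge y_j+z_j\wedge w_j\in\ker m_D\qquad(1\leq j\leq t)
\]
one at a time. Put $v_j=x_jy_j+z_jw_j$, which lies in $D$. Let $U_j\subset D$ be spanned by the words $x_i,y_i,z_i,w_i,v_i$ with $i\leq j$, and let $U_0=0$. We require $\omega_j$ to have nonzero image in $\bigwedge^2(D/U_{j-1})$.

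This is possible. The kernel of $\bigwedge^2D\to\bigwedge^2(D/U_{j-1})$ has codimension at least $\binom{d-5t}{2}>s$. So it does not contain $\ker m_D$, which has codimension at most $s$ and is spanned by short elements.

Now choose a basis of $D$, and use it to identify $D$ with the space of linear forms on $\F_2^d$. The $s$ coordinates of $\F_2^s$ become points $P_1,\dots,P_s\in\F_2^d$, and these points determine $D$ together with its basis. Each $P_i$ is a common zero of the functions
\[
f_j=x_jy_j+z_jw_j+v_j\colon\F_2^d\to\F_2.
\]

We claim that these functions have at most $(3/4)^t2^d$ common zeros. By the choice of $\omega_j$, there are $a,b\in\F_2^d$, killed by all the forms in $U_{j-1}$, on which the alternating form $\omega_j$ takes the value $1$. For every $c\in\F_2^d$ we then have
\[
f_j(c)+f_j(c+a)+f_j(c+b)+f_j(c+a+b)=1.
\]
The common zero set of $f_1,\dots,f_{j-1}$ is a union of cosets of $\langle a,b\rangle$, and $f_j$ is nonzero on at least one of the four points of each coset. The claim follows by induction on $j$.

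There are at most $2^{5td}$ choices for the $5t$ linear forms. So the number of pairs consisting of a code $D$ and a basis is at most $2^{5td}\big((3/4)^t2^d\big)^s$. Each code has at least $2^{d^2}/4$ bases.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
Put $\eta=10^{-3}$, so that $\delta=\eta^2$, and let $n$ be large. The codes of dimension $m$ with $|m-n/2|\geq\eta n$ number at most $2^{(1/4-\delta)n^2+O(n)}$. So fix $m$ with $|m-n/2|<\eta n$, and put $h=n-m$. Call a word \emph{medium} if its weight $s$ satisfies
\[
6\eta n\leq s-h\leq10\eta n.
\]

We first count the codes of dimension $m$ with no medium word. After a choice of $m$ coordinates, which can be made in at most $2^n$ ways, a code is the graph of a linear map $A\colon\F_2^m\to\F_2^h$. Put $w=\lfloor h/2+8\eta n\rfloor$. Since $0<w<m$, the vectors of weight $w$ in $\F_2^m$ span a space containing all vectors of even weight. So we may fix linearly independent vectors $a_1,\dots,a_{m-1}$ of weight $w$.

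If the weight of $Aa_j$ is within $\eta n$ of $h/2$, then the word $(a_j,Aa_j)$ is medium. For a uniformly random $A$, the vectors $Aa_j$ are independent and uniformly distributed. By Hoeffding's inequality, each of them misses this range with probability at most $2\exp(-2\delta n)$. So the number of codes with no medium word is at most
\[
2^n\cdot2^{mh}\cdot\big(2\exp(-2\delta n)\big)^{m-1}\leq2^{(1/4-\delta)n^2+O(n)}.
\]

Next let $C$ be an admissible code of dimension $m$ with a medium word. Let $S$ be the support of this word, and put $s=|S|$, $D=C_S$ and $d=\dim D$. Then $D$ has short relations, and $d\geq s-h$ because $C$ has codimension $h$. There are $2^{O(n)}$ possibilities for $S$ and $d$, so we fix them.

Put $t=\lfloor\eta n\rfloor$. Then $d-5t\geq\eta n$, so Lemma \ref{shortcount} applies. Each $D$ lies in at most $4\cdot2^{(m-d)h}$ codes of dimension $m$. Hence the number of possible codes $C$ is at most
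\[
16\cdot2^{mh}\cdot2^{d(s-h+5t-d)}\cdot(3/4)^{ts}.
\]
If $d\geq s-h+5t$, the exponent $d(s-h+5t-d)$ is at most $0$. Otherwise $d\leq15\eta n$, and this exponent is at most $5td\leq0.075\,nt$. Also $s\geq0.49n$ and $\log_2(4/3)>0.41$, so $(3/4)^{ts}\leq2^{-0.2nt}$. The number of codes is therefore at most $16\cdot2^{n^2/4-nt/8}$. Since $\eta/8>\delta$, this is within the stated bound.
\end{proof}

\section{Counting groups}

We return to an arbitrary field $k$ of characteristic $0$.

\begin{theorem}\label{density}
Let $\varepsilon=10^{-8}$. For all large $r$, among the isomorphism classes of split semisimple groups $G$ of rank $r$ over $k$, the proportion for which $BG$ satisfies $W_2$ is at most $2^{-\varepsilon r^2}$.
\end{theorem}

\begin{lemma}\label{subgroups}
A finite abelian group of order at most $2^\ell$ has at most $2^{\ell^2/4+3\ell}$ subgroups.
\end{lemma}

\begin{proof}
For a prime $q$, an abelian group of order $q^e>1$ has no more subgroups of each order than $\F_q^e$ has. So it has at most $4(e+1)q^{e^2/4}\leq2^{3e}q^{e^2/4}$ subgroups. Now multiply over the Sylow subgroups, of orders $q^{e_q}$, and use $\sum e_q\leq\ell$ and $\sum e_q^2\log_2q\leq\ell^2$.
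\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
The classification of split groups does not depend on the field, and $W_2$ is preserved by field extension. So we may take $k$ algebraically closed.

An isomorphism $SL(2)^r/C\cong SL(2)^r/C'$ lifts to an automorphism of $SL(2)^r$, which acts on the center by permuting the coordinates. Hence the total number of isomorphism classes of rank $r$ is at least
\begin{equation}\label{lower}
2^{\lfloor r^2/4\rfloor}/r!=2^{r^2/4-O(r\log r)}.
\end{equation}

There are at most five simple types of each rank, so there are $2^{O(r)}$ simply connected groups of rank $r$. Fix one, written $SL(2)^n\times G'$ as before, and let $Z$ be its center. A simple group of rank $\rho\geq2$ has center of order at most $\rho+1\leq2^{4\rho/5}$. Thus
\[
\log_2|Z|\leq n+\tfrac45(r-n)\leq r.
\]
We bound the number of subgroups $\Pi\subset Z$ for which the quotient group satisfies $W_2$.

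If $n\leq(1-\delta/2)r$, then $\log_2|Z|\leq(1-\delta/10)r$. By Lemma \ref{subgroups}, $Z$ has at most $2^{(1/4-\delta/40)r^2+O(r)}$ subgroups altogether.

Suppose instead that $n>(1-\delta/2)r$. The code $C=\Pi\cap\mu_2^n$ is admissible by Proposition \ref{criterion}. By Proposition \ref{count}, there are at most $2^{(1/4-\delta)r^2+O(r)}$ choices for it. The group $\Pi/C$ embeds in the center of $G'$, so $\Pi$ is generated by $C$ and at most $\delta r/2$ further elements of $Z$. This leaves at most $2^{(1/4-\delta/2)r^2+O(r)}$ choices for $\Pi$.

In all, at most $2^{(1/4-\delta/40)r^2+O(r)}$ groups of rank $r$ satisfy $W_2$. Since $\delta/40>\varepsilon$, comparison with \eqref{lower} finishes the proof.
\end{proof}

\begin{corollary}\label{noeth}
For large $r$, all but a proportion $2^{-\varepsilon r^2}$ of the split semisimple groups $G$ of rank $r$ have the following properties. The integral motive $M^c(BG)$ is not mixed Tate, $BG$ does not have the Chow K\"unneth property, and there is a field $F\supset k$ such that $CH^*(BG_F)/2$ is not noetherian.
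\end{corollary}

\begin{proof}
Apply Theorem \ref{density} over $\bar k$, and let $G$ be a group for which $W_2$ fails there. The first two assertions follow from Proposition \ref{totaro}a). For the third we use a lemma of Totaro \cite[Section 2]{burt}: if a mod $2$ Chow group of a variety over $\bar k$ does not surject onto that over some extension field, then it becomes infinite over some extension field $F$. Applied to an approximation of $BG$, it shows that some $CH^i(BG_F)/2$ is infinite. This is impossible in a noetherian graded ring with $\F_2$ in degree $0$.
\end{proof}

\chapter{Fields without $p$th roots of unity}

\section{Background}

In this chapter $k$ has no primitive $p$th root of unity, so $p$ is odd. Let $G$ be a connected reductive group over $k$, and let $\mathcal{B}$ be its variety of Borel subgroups. Recall that $G$ is of \emph{inner type} if the Galois group acts on the characters of a maximal torus through the Weyl group $W$. In that case $G/G^{\der}$ is a split torus, and $G$ splits over any field over which $\mathcal{B}$ has a point.

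The odd prime $p$ is a \emph{torsion prime} of $G$ if it divides the order of $\pi_1(G^{\der})$, or if $p=3$ and $G_{\bar k}$ has a factor of type $F_4$, $E_6$, $E_7$ or $E_8$, or if $p=5$ and $G_{\bar k}$ has a factor of type $E_8$.

\begin{proposition}\label{torsion}
Let $G$ be split.

a) \emph{(Steinberg \cite[Theorem 2.28]{steinberg})} If $p$ is a torsion prime, then some elementary abelian $p$-subgroup of $G(\bar k)$ has disconnected centralizer.

b) \emph{(Grothendieck \cite{groth}; see \cite[Section 1]{burtspin})} If $p$ is not a torsion prime, then every $G$-torsor over a field becomes trivial over a finite extension of degree prime to $p$.
\end{proposition}

\begin{theorem}\label{odd}
The following are equivalent.

i) $M^c(BG)$ is mixed Tate with $\Z_{(p)}$ coefficients.

ii) $BG$ has the Chow K\"unneth property with $\Z_{(p)}$ coefficients.

iii) $BG$ satisfies $W_p$.

iv) $G$ is of inner type, $p$ is not a torsion prime of $G$, and $G$ splits over a finite extension of degree prime to $p$.
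\end{theorem}

The weak Chow K\"unneth property with $\Z_{(p)}$ coefficients lies between ii) and iii), so it is equivalent to these conditions too. The Chow K\"unneth property can be checked one prime at a time, which gives the following consequence.

\begin{corollary}
A split reductive group $G$ over $\Q$ or $\mathbb{R}$ has the Chow K\"unneth property with $\Z[1/2]$ coefficients if and only if $\pi_1(G^{\der})$ is a $2$-group and every simple factor has type $A$, $B$, $C$, $D$ or $G_2$.
\end{corollary}

\section{Split groups}

\begin{lemma}\label{split}
If $G$ is split and $p$ is a torsion prime of $G$, then $BG$ does not satisfy $W_p$.
\end{lemma}

\begin{proof}
By Proposition \ref{torsion}a), we may choose an elementary abelian $p$-subgroup $E\subset G(\bar k)$ of least rank with disconnected centralizer. Write $E=E'\times\langle g\rangle$ with $g\neq1$. The centralizer $H$ of $E'$ is connected and reductive. The group $E'$ is central in $H$, and $g$ lies in a maximal torus of $H$. So $E$ lies in a torus. After conjugation it lies in a split maximal torus $T$ of $G$, and is the group of points of a subgroup $M\cong\mu_p^s$ of $T$ defined over $k$. Let $Z$ be the centralizer of $M$ in $G$. By Proposition \ref{centralizers}, it suffices to show that $BZ$ does not satisfy $W_p$.

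The nontrivial group $\pi_0(Z)$ is a subquotient of $W$, so the Galois group acts trivially on it. It is also an elementary abelian $p$-group. To see this, write $H=\tilde H/A$ over $\bar k$, with $A$ finite and central and $\tilde H^{\der}$ simply connected. Then $Z_{\bar k}$ is the centralizer of $g$ in $H$, and the commutator of lifts $x\mapsto[\tilde x,\tilde g]$ is a homomorphism $Z_{\bar k}\to A$. Its kernel is the image of the centralizer of $\tilde g$, which is connected since $\tilde H^{\der}$ is simply connected \cite{steinberg}. Its values are killed by $p$, because $\tilde g^p$ is central.

Now $CH^1BZ_{\bar k}$ is the character group $\Hom(Z_{\bar k},G_m)$. Its torsion subgroup is $\Hom(\pi_0(Z),\mu_p)$, which is nonzero and injects into $\Ch^1BZ_{\bar k}$. The Galois group acts on this subgroup by the mod $p$ cyclotomic character, which is nontrivial by our assumption on $k$. So $\Ch^1BZ\to\Ch^1BZ_{\bar k}$ is not surjective.
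\end{proof}

\section{Non-split forms}

\begin{lemma}\label{inner}
If $BG$ satisfies $W_p$, then $G$ is of inner type.
\end{lemma}

\begin{proof}
Let $X^*$ be the geometric character group of a maximal torus of $G$. Restriction to the torus identifies $CH^*(BG_{\bar k})\otimes\Q$ with $\mathrm{Sym}(X^*_{\Q})^W$ \cite{edidingraham}. So $\Lambda^i=CH^i(BG_{\bar k})/\text{torsion}$ is a Galois-stable subgroup of finite index in $\mathrm{Sym}^i(X^*)^W$.

The Galois group acts on this lattice through a finite group, and it acts trivially on $\Lambda^i/p$ by $W_p$. Since $p$ is odd, Minkowski's lemma shows that it acts trivially on $\Lambda^i$. Thus it fixes $\mathrm{Sym}(X^*_{\Q})^W$. By Galois theory for the fraction field of $\mathrm{Sym}(X^*_{\Q})$, it acts on $X^*$ through $W$.
\end{proof}

\begin{lemma}\label{tits}
Suppose that $BG$ satisfies $W_p$. If the adjoint group of $G$ has a factor $PGL_1(A)$, where $A$ is a central simple $k$-algebra, then the index of $A$ is prime to $p$.
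\end{lemma}

\begin{proof}
By Lemma \ref{inner} and Proposition \ref{centralizers}b), we may assume that $G$ is semisimple. Let $n=\deg A$. There is a homomorphism $SL_1(A)\to G$, and $CH^2BSL(n)=\Z\cdot c_2(V)$ for the standard representation $V$.

Put $N=|\pi_1(G)|$. The field $k$ is algebraically closed in $k(\mathcal{B})$, and $G$ splits over $k(\mathcal{B})$. So Lemma \ref{split} applies over that field and shows that $N$ is prime to $p$. The virtual representation $\psi^NV$, obtained by the $N$th Adams operation, descends from the simply connected cover to $G_{\bar k}$. Its second Chern class restricts to $N^2c_2(V)$. Hence $\Ch^2BG_{\bar k}\to\Ch^2BSL(n)$ is onto. By $W_p$, so is
\[
\Ch^2BSL_1(A)\to\Ch^2BSL(n)_{\bar k}.
\]

On a smooth variety, every codimension $2$ cycle is the second Chern class of an element of $K_0$. For an approximation of a classifying space, $K_0$ is generated by representations. So the image of $CH^2BSL_1(A)$ in $\Z\cdot c_2(V)$ is generated by the Dynkin indices of the representations of $SL_1(A)$ defined over $k$. Their greatest common divisor is the exponent of $A$, by a theorem of Merkurjev \cite[Part 2, Theorem 11.5]{gms}. So the exponent, and with it the index, is prime to $p$.
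\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
Proposition \ref{totaro}a) gives i)$\Rightarrow$ii)$\Rightarrow$iii).

Assume iii). The group $G$ is of inner type by Lemma \ref{inner}. Lemma \ref{split}, applied over $k(\mathcal{B})$, shows that $p$ is not a torsion prime. It remains to split the simple factors of the adjoint group, one after another, by extensions of degree prime to $p$. For factors of type $A$ this is possible by Lemma \ref{tits}. For any other type that occurs, $p$ is not a torsion prime of the split adjoint group either, so Proposition \ref{torsion}b) applies. This proves iv).

Now assume iv), and use $\Z_{(p)}$ coefficients. We first show that $\mathcal{B}$ is mixed Tate. Every field $F\supset k$ has an extension $F'$ of degree prime to $p$ that splits $G$. The Chow group of $\mathcal{B}_{F'}$ is free on the Schubert classes, and these are Galois invariant because $G$ is of inner type. By restriction and transfer, $CH^*\mathcal{B}_F\to CH^*\mathcal{B}_{\bar F}$ is bijective. So the Chow groups of $\mathcal{B}_F$ do not depend on $F$, and Proposition \ref{totaro}c) applies.

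Embed $G$ in $GL(N)$ and put $X=GL(N)/G$. Let $B\subset G\times\mathcal{B}$ be the universal Borel subgroup, with unipotent radical $U$, and consider
\[
GL(N)\times\mathcal{B}\to(GL(N)\times\mathcal{B})/U\to Y:=(GL(N)\times\mathcal{B})/B.
\]
The first map is a composite of torsors under vector bundles. The second is a torsor under $B/U$, which is a split torus since $G$ is of inner type. By homotopy invariance and Proposition \ref{totaro}b), $Y$ is mixed Tate.

The projection $f\colon Y\to X$ is smooth and projective, of relative dimension $d$ say. Its generic fiber is the product of $\mathcal{B}$ and the twist of $\mathcal{B}$ by a $G$-torsor over $k(X)$. We can split $G$, and then this torsor, by extensions of degree prime to $p$, using Proposition \ref{torsion}b). So the generic fiber has a closed point of degree $e$ prime to $p$. Let $z\in CH^dY$ be the class of its closure. By the projection formula, the composite
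\[
M^c(X)(d)[2d]\xrightarrow{f^*}M^c(Y)\xrightarrow{z}M^c(Y)(d)[2d]\xrightarrow{f_*}M^c(X)(d)[2d]
\]
is multiplication by the unit $e$. Thus $M^c(X)$ is a summand of a mixed Tate motive, and so is mixed Tate. Since $X\to BG$ is a principal $GL(N)$-bundle, Proposition \ref{totaro}b) gives i).
\end{proof}

\end{document}
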